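\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath,hyperref}

\def\Z{{\mathbb Z}}
\def\Qq{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathfrak H}}
\def\T{{\mathcal T}}
\def\M{{\mathcal M}}
\def\CE{{\mathcal H}}
\def\m{{\mathfrak m}}
\def\Sym{\operatorname{Sym}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Sp{\operatorname{Sp}}
\def\diag{\operatorname{diag}}
\def\leg#1#2{\left(\frac{#1}{#2}\right)}
\def\smat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[Solutions of the Maass relations]
{The solutions of the Maass relations for generalized Cohen-Eisenstein series
of arbitrary degree}
\author{Claude}
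\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Maass relations for generalized Cohen-Eisenstein series of any degree and for
Fourier-Jacobi coefficients of any matrix index, and we solve these relations among formal
Fourier series, with no assumption of modularity. The first relation of integer index is
equivalent to a recursion which determines the Siegel series, and it implies all the other
relations. In degree at least three it generates every linear relation among the Fourier
coefficients in a positive definite rational class. As an application we find all solutions
in the generalized plus-space, which answers a question of Hayashida.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
The classical Maass relation has three properties (cf.~\cite{EZ}). The Siegel-Eisenstein
series of degree two satisfies it. It can be solved, so that all Fourier coefficients are
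expressed by a few free ones. Its modular solutions are spanned by the Eisenstein series and
the Saito-Kurokawa lifts. We prove the three corresponding statements in half-integral weight
and in every degree.

The Eisenstein series in question are the generalized Cohen-Eisenstein series of
Arakawa~\cite{Ar}. Hayashida~\cite{H13} found Maass relations among their Fourier-Jacobi
coefficients of integer index in degrees two and three. In~\cite{H16} he extended them to all
degrees, still for integer index, and to the cusp forms of odd degree which come from Ikeda
lifts. These results say that certain forms satisfy certain relations. Whether the relations
characterize the lifts is stated as an open problem in~\cite[Remark~1.1]{H16}.

We first extend the relations to matrix indices of any size (Theorem~\ref{thm:eis}). Our main
result, Theorem~\ref{thm:main}, determines all their solutions on positive definite matrices.
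It is a statement about one prime at a time, the prime $2$ included, and it assumes neither
modularity nor convergence. It shows that the list of Maass relations is complete
(Corollary~\ref{cor:all}), and it leads to the solution of Hayashida's problem
(Theorem~\ref{thm:space}).

\subsection{}
Throughout, $k\geq4$ is an even integer, $p$ is a prime, and $N=n+r\geq2$ with $n\geq r\geq0$.
We put $[n]_p:=(p^n-1)/(p-1)$.

A symmetric matrix $T$ of size $N$ is \textit{admissible} if $\frac14(T+R\,{}^tR)$ is
half-integral for some $R\in\Z^{(N,1)}$. By a \textit{formal series} we mean an expression
\[
 F(Z)=\sum_T c(T)\,e(TZ),\qquad c({}^tUTU)=c(T)\quad(U\in\GL_N(\Z)),
\]
where $T$ runs over the admissible positive semi-definite matrices. It is \textit{cuspidal} if
only positive definite $T$ occur. The elements of the generalized plus-space
$M^+_{k-\frac12}(\Gamma_0^{(N)}(4))$ are formal series. For $k>N+2$ this space contains the
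generalized Cohen-Eisenstein series $\CE^{(N)}_{k-\frac12}=\sum C(T)e(TZ)$.

Write the Fourier-Jacobi expansion of $F$ with indices $\M$ of size $r$ as
\[
 F\left(\smat{\tau}{z}{{}^tz}{\omega}\right)=\sum_{\M}\phi_{\M}(\tau,z)\,e(\M\omega).
\]
In \S\ref{ss:op} we define index-shift maps $V_\alpha$ $(0\leq\alpha\leq n)$ and operators
$S_\beta$ $(0\leq\beta\leq r)$ at $p$. One has $(\phi_\M|S_0)(\tau,z)=\phi_\M(\tau,pz)$. For $r=1$
the $V_\alpha$ are Hayashida's index-shift maps up to powers of $p$, and $S_1$ is his operator
\[
 (\phi_m|S_1)(\tau,z)=\phi_{mp^2}(\tau,z)+\leg{-m}{p}p^{k-2}\phi_m(\tau,pz)
 +p^{2k-3}\phi_{m/p^2}(\tau,p^2z).
\]
Let $A_j(Y)$ be the matrix with rows $0\leq\alpha\leq j$ and columns $0\leq\beta\leq j-1$ given by
\[
 A_j(Y)_{\alpha,\beta}:=\begin{cases}
 1&\text{if }\beta=\alpha,\\
 p^{k-\alpha-\frac12}(Y+Y^{-1})&\text{if }\beta=\alpha-1,\\
 p^{2k-2j-2}(p^{2j-2\alpha+2}-1)&\text{if }\beta=\alpha-2,\\
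 0&\text{otherwise.}\end{cases}
\]
For $X\in\C^\times$ we put $Y_j:=p^{\frac{N+1}2-j}X$ and
\[
 (a_{\alpha,\beta}(X)):=A_n(Y_n)A_{n-1}(Y_{n-1})\cdots A_{r+1}(Y_{r+1}),
\]
which is the identity matrix if $n=r$. The \textit{Maass relations} of type $(n,r)$ at $p$ with
parameter $X$ are
\begin{equation}\label{eq:M}
 \phi_\M|V_\alpha=\sum_{\beta=0}^r a_{\alpha,\beta}(X)\,\phi_\M|S_\beta
 \qquad\text{for all admissible }\M\text{ and }0\leq\alpha\leq n.
\end{equation}

\begin{theorem}\label{thm:eis}
Let $k>N+2$. For every prime $p$ and every type $(n,r)$, the series $\CE^{(N)}_{k-\frac12}$
satisfies \eqref{eq:M} with $X=p^{k-1-\frac N2}$.
\end{theorem}

The types $(1,1)$ and $(2,1)$ are Theorems~1.1 and~1.4 of~\cite{H13}, and the type $(n,1)$ is
treated in~\cite[Theorem~7.6]{H16}.

Let $r\geq1$ and $\lambda:=p^{k-1-\frac N2}(X+X^{-1})$. The case $\alpha=1$ of \eqref{eq:M} is the
\textit{first relation}
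\begin{equation}\label{eq:first}
 \phi_\M|V_1=\phi_\M|S_1+([n]_p-[r]_p)\,\lambda\,\phi_\M|S_0 .
\end{equation}
We also use a version without parameter. Let $\phi'_\M$ be the Fourier-Jacobi coefficients of
$F|\T_1^{(N)}$, where $\T^{(N)}_1$ is the first Hecke operator at $p$ (\S\ref{ss:op}). The
\textit{linear relation} is
\begin{equation}\label{eq:lin}
 \phi_\M|V_1=\phi_\M|S_1+\frac{[n]_p-[r]_p}{[N]_p}\,\phi'_\M|S_0 .
\end{equation}
For $n=r$ the relations \eqref{eq:first} and \eqref{eq:lin} coincide.

To describe the solutions, regard a positive definite admissible $T$ as a lattice $L=\Z^N$ with
the quadratic form $Q(x)={}^txTx$. We attach to it a monic polynomial $P_{T,p}(t)=P_L(t)$. If $L$
has no admissible overlattice of index $p$, then $P_L=1$. If $H$ has index $p$ in an admissible
lattice $L$, then
\begin{equation}\label{eq:rec}
 P_H=tP_L+\sum_x\epsilon_H(x)\left\{p^{k-N-1}\leg{-Q(x)}{p}P_L
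 +p^{2k-N-2}P_{L+\Z\frac xp}\right\}.
\end{equation}
Here $x$ runs over generators of the lines in $L/pL$, one for each line. The number
$\epsilon_H(x)$ is $p-1$ if $x\in H$ and $-1$ otherwise, and $P$ is zero on lattices which are not
admissible. Proposition~\ref{prop:P} shows that these rules are consistent, and that $P_L$ is a
quotient of two Siegel series.

\begin{theorem}\label{thm:main}
Let $F=\sum c(T)e(TZ)$ be a cuspidal formal series. Fix a prime $p$ and a type $(n,r)$ with
$r\geq1$.
\begin{enumerate}
\item $F$ satisfies \eqref{eq:lin} if and only if $c(T)=\Lambda_T(P_{T,p})$ for all $T$, where
$\Lambda_T$ is a linear form on $\C[t]$ which depends only on the $\GL_N(\Z[\frac1p])$-class of $T$.
\item If $n>r$, then for each $X\in\C^\times$ the following are equivalent:
\begin{enumerate}
\item $F$ satisfies the first relation \eqref{eq:first} of the given type;
\item $F$ satisfies all relations \eqref{eq:M} of all types;
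\item $c(T)=b(T)\,P_{T,p}(\lambda)$ for all $T$, where $b(T)$ depends only on the
$\GL_N(\Z[\frac1p])$-class of $T$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Comparing coefficients in \eqref{eq:first} gives linear relations among Fourier coefficients.
Each of them involves only one $\GL_N(\Qq)$-class of matrices.

\begin{cor}\label{cor:all}
Let $N\geq3$ and $k>N+2$. Every finite linear relation among the coefficients $C(T)$ of
$\CE^{(N)}_{k-\frac12}$, with $T$ in one positive definite $\GL_N(\Qq)$-class, is a linear
combination of the relations $C({}^tUTU)=C(T)$ $(U\in\GL_N(\Z))$ and of the relations given by
\eqref{eq:first} with $r=1$ and $\lambda=1+p^{2k-N-2}$, where $p$ runs over the primes.
\end{cor}

The bound $N\geq3$ is sharp. For $N=2$, Theorem~\ref{thm:main}\,(1) shows that the relation
of~\cite[Theorem~1.1]{H13} has infinitely many independent solutions on each class.

We turn to modular solutions. Let $N$ be odd and $k':=k-\frac{N+1}2$. A Hecke eigenform $f$ in the
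Kohnen plus-space $S^+_{k'+\frac12}(\Gamma_0(4))$ has an Ikeda lift of weight $k$ and degree $N+1$.
Its first Fourier-Jacobi coefficient corresponds to a cusp form
$I(f)\in M^+_{k-\frac12}(\Gamma_0^{(N)}(4))$. Let $\mathcal I^{(N)}_k$ be the span of the forms $I(f)$.
For even $N$ we put $\mathcal I_k^{(N)}:=0$.

\begin{theorem}\label{thm:space}
Fix one prime $p$ and one type $(n,r)$ with $r\geq1$. The cusp forms in
$M^+_{k-\frac12}(\Gamma_0^{(N)}(4))$ which satisfy \eqref{eq:lin} are exactly the elements of
$\mathcal I_k^{(N)}$. If $k>N+2$, the space of all solutions of \eqref{eq:lin} in
$M^+_{k-\frac12}(\Gamma_0^{(N)}(4))$ is
\[
 \C\,\CE^{(N)}_{k-\frac12}\oplus\mathcal I_k^{(N)} .
\]
If $n>r$, the cusp forms which satisfy \eqref{eq:first} are spanned by the $I(f)$ with
$f|T(p^2)=\lambda f$.
\end{theorem}

Thus in even degree one relation at one prime characterizes the generalized Cohen-Eisenstein
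series. In particular the space $\mathbb E_{k,1}$ of Jacobi forms of degree two introduced by
Bringmann and Heim~\cite{BH} is spanned by the Jacobi-Eisenstein series for even $k>4$.

\vspace{0.3cm}
\noindent\textit{Remark 1.1}

Relations of this kind in integral weight go back to Yamazaki~\cite{Ya}, and the symmetric type
$n=r$ to Heim~\cite{He}. For the type $(1,1)$ in half-integral weight see also
Tanigawa~\cite{Ta} and~\cite{BH}. Kohnen~\cite{Ko02}, Kohnen-Kojima~\cite{KK} and Yamana~\cite{Yn}
characterize the Ikeda lift by an explicit formula for its coefficients, which is built from
the Siegel series. In Theorem~\ref{thm:main} such a formula is the conclusion.
Other inductive formulas for the Siegel series are due to Katsurada~\cite{Ka} and to
Cho-Yamauchi~\cite{CY}. They start from a suitably reduced basis, whereas \eqref{eq:rec} holds
for every sublattice of index $p$.

\vspace{0.3cm}
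\noindent\textit{Remark 1.2}

Ikeda and Yamana~\cite{IY} construct the lifts as automorphic representations, in half-integral
weight as well, and prove multiplicity one for them. Criteria at one prime for Saito-Kurokawa
lifts are surveyed in~\cite{FPRS}. We do not use these results. In \S\ref{ss:odd} we follow
Yamana~\cite{Yn} in applying Kohnen's theory of newforms to Fourier-Jacobi coefficients.

\vspace{0.3cm}
\noindent\textit{Remark 1.3}

For $N=2$ the proof of Theorem~\ref{thm:space} uses a theorem of Ishimoto~\cite{Is}, which rests
on Arthur's multiplicity formula. It is not needed if the relation is assumed at all odd primes,
and nothing else in this paper depends on it. As in~\cite{H13,H16}, odd $k$ is not treated.
\vspace{0.4cm}

Sect.~2 fixes notation and computes the operators on Fourier coefficients.
Theorem~\ref{thm:eis} is proved in Sect.~3. In Sect.~4 we rewrite the first relation as a
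recursion, and in Sect.~5 we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:all}.
Theorem~\ref{thm:space} is proved in Sect.~6, with the help of a non-vanishing lemma from the
appendix, Sect.~7.

\section{Notation and definitions}

$\Sym_n^*$ : the half-integral symmetric matrices of size $n$

$e(S):=\exp(2\pi\sqrt{-1}\operatorname{tr}S)$

$\HH_n$, $\Gamma_n$ : the Siegel upper half space and the group $\Sp_n(\Z)$, of degree $n$

$\leg{*}{p}$ : the Kronecker symbol

$L_{(p)}:=L\otimes\Z_p$ and $V_{(p)}:=V\otimes\Qq_p$, for a lattice $L$ and a rational space $V$

$\Delta(B)$ : $\det(2B)$ if the symmetric matrix $B$ has even size, and $\frac12\det(2B)$ if it has
odd size

\vspace{0.2cm}
The number $\Delta(B)$ is an integral polynomial in the coefficients of the quadratic form
${}^txBx$. A matrix $B$ which is half-integral over $\Z_\ell$ is \textit{regular at} $\ell$ if
$\Delta(B)\in\Z_\ell^\times$.

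\subsection{Jacobi group}
Let $J_n$ be the semi-direct product of $\Sp_n(\Qq)$ and the rational Heisenberg group. The latter
consists of the pairs $[w,\kappa]$ with a row vector $w=(\mu,\nu)\in\Qq^{2n}$ and $\kappa\in\Qq$, and
\[
 [w,\kappa][w',\kappa']=[w+w',\kappa+\kappa'+\mu\,{}^t\nu'-\nu\,{}^t\mu'],\qquad
 g^{-1}[w,\kappa]g=[wg,\kappa]
\]
for $g\in\Sp_n(\Qq)$. We embed $J_n$ in $\Sp_{n+1}(\Qq)$ as usual, so that the elements $[(0,\nu),\kappa]$
are translations. Let $\Gamma_n^J$ be the group of integral points, and $\Gamma_n^J(\m)$ its
principal congruence subgroup of level $\m$.

A Jacobi form $\phi$ of index $1$ is identified with the function $\phi\cdot e(\omega_0)$ on $\HH_{n+1}$.
We number rows and columns from $0$ to $n$, with $\omega_0$ in the position $(0,0)$. The group $J_n$
acts by the slash operator of weight $k$. By Ibukiyama~\cite{Ib}, a formal series
$F=\sum c(T)e(TZ)$ belongs to $M^+_{k-\frac12}(\Gamma_0^{(N)}(4))$ if and only if
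\[
 \tilde F:=\sum_{B=\smat{1}{{}^tR/2}{R/2}{B'}\in\Sym^*_{N+1}}c(4B'-R\,{}^tR)\,e(BZ)
\]
is a Jacobi form of weight $k$, index $1$ and degree $N$. The series $\CE^{(N)}_{k-\frac12}$ is the one
for which $\tilde F$ is the first Fourier-Jacobi coefficient of the Siegel-Eisenstein series of
degree $N+1$. This is a non-zero multiple of the Jacobi-Eisenstein series~\cite[Satz~7]{Bo}.

\subsection{Lattices}
Let $(V,Q)$ be a positive semi-definite quadratic space over $\Qq$. We put
\[
 \tilde V:=V\oplus\Qq v_0,\qquad\tilde Q(x+tv_0):=\tfrac14Q(x)+t^2,
\]
and $(x,y):=\tilde Q(x+y)-\tilde Q(x)-\tilde Q(y)$. A lattice $L\subset V$ is \textit{admissible} if the
matrix $T$ of $Q|_L$ is admissible. This holds if and only if $L$ is the projection of a lattice
$\tilde L\ni v_0$ on which $\tilde Q$ is integral. The lattice $\tilde L$ is unique. It consists of the
vectors $\tilde x=x+\frac t2v_0$ with $x\in L$ and $t\equiv Q(x)\bmod2$, which we call the
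\textit{lifts} of $x$. The matrices $B$ above are the matrices of $\tilde Q|_{\tilde L}$.

Given a formal series, we write $c(L):=c(T)$ for admissible $L$ of rank $N$, and $c(L):=0$ if $L$ is
not admissible. The Siegel operator is $(\Phi c)(L):=c(L\perp\Z v)$, where $Q(v)=0$. It maps
$\CE^{(N)}_{k-\frac12}$ to $\CE^{(N-1)}_{k-\frac12}$.

\subsection{Index-shift maps}\label{ss:op}
For $d_\alpha:=\diag(p^{-1}1_\alpha,1_{n-\alpha},p1_\alpha,1_{n-\alpha})$ we put
\[
 \T_\alpha^{(n)}:=p^{\alpha(k-n-1)-2n}\sum_{g\in\Gamma_n\backslash\Gamma_nd_\alpha\Gamma_n}\
 \sum_{w\in(\Z/p\Z)^{2n}}g\,[w,0].
\]
This is a constant multiple of the sum over $\Gamma_n^J\backslash\Gamma_n^Jd_\alpha\Gamma_n^J$. Let
$g\mapsto g^\uparrow$ and $g\mapsto g^\downarrow$ be the embeddings of $J_n$ and $J_r$ in $J_N$ which belong
to the first $n$ and to the last $r$ variables. Their images commute. We obtain operators
$\T_\alpha^\uparrow$ from $\T_\alpha^{(n)}$ and $\T_\beta^\downarrow$ from $\T_\beta^{(r)}$.

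Let $\tilde F$ be a Jacobi form. Then $\tilde F|\T_\alpha^\uparrow$ is invariant under
$\Gamma_n^{J\uparrow}\Gamma_r^{J\downarrow}$. Hence its coefficients define a function
$(\T_\alpha^\uparrow c)(L_1,L_2)$ of lattices $L=L_1\oplus L_2$, where $L_1$ and $L_2$ are admissible of ranks
$n$ and $r$. The sum need not be orthogonal, and $L$ need not be admissible.

For an admissible lattice $W$ with basis $w_1,\dots,w_m$ we define the Gauss sum
\[
 \gamma_\rho(W):=p^{-m}\sum_{u\in(\Z/p\Z)^m}\ \sum_x e\left(\tfrac1pB_ux\right).
\]
Here $B_u$ is the matrix of $\tilde Q$ on the vectors $\tilde w_i+u_iv_0$, and $x$ runs over the symmetric
matrices of size $m$ and rank $\rho$ over $\Z/p\Z$. It vanishes unless $0\leq\rho\leq m$.

If $pL_1\subset\Omega\subset p^{-1}L_1$, we can write
\[
 L_1=W^-\oplus W\oplus W^+,\qquad\Omega=p^{-1}W^-\oplus W\oplus pW^+,
\]
with summands of ranks $a$, $m$, $b$. We call $(a,b)$ the type of $\Omega$, and $W$ its middle part. For
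admissible $\Omega$ the number $\gamma_\rho(W)$ does not depend on the choice of $W$, because
$\tilde W/p\tilde W=(\tilde L_1\cap\tilde\Omega)/p(\tilde L_1+\tilde\Omega)$.

\begin{lemma}\label{lem:fourier}
With $\rho=\alpha-a-b$ we have
\[
 (\T_\alpha^\uparrow c)(L_1,L_2)=\sum_{pL_1\subset\Omega\subset p^{-1}L_1}
 p^{a(2k-n-2)+\rho(k-n-1)-ab}\,\gamma_\rho(W)\,c(\Omega\oplus L_2).
\]
\end{lemma}
\begin{proof}
The standard representatives of $\Gamma_n\backslash\Gamma_nd_\alpha\Gamma_n$ (see \cite{Zh} or
\cite[\S4.5]{H13}) are grouped according to the lattices $\Omega$. In a basis adapted to $\Omega$ they are
\[
 \begin{pmatrix}D^{-1}&0\\0&D\end{pmatrix}\begin{pmatrix}1&Y\\0&1\end{pmatrix},\quad
 D=\diag(p^{-1}1_a,1_m,p1_b),\quad
 Y=\left(\begin{smallmatrix}0&0&0\\0&x/p&y\\0&{}^ty&y'\end{smallmatrix}\right),
\]
where $x={}^tx$ is taken modulo $p$ and has rank $\rho$, $y$ is taken modulo $p$, and $y'={}^ty'$ modulo
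$p^2$. The first factor gives $p^{k(a-b)}$ and replaces $L_1$ by $\Omega$. The sums over $y$ and $y'$ give
$p^{b(m+b+1)}$. The sum over $w$, divided by $p^{2n}$, is the mean over the lifts modulo $p$ of the basis
of $L_1$.

A half-integral index of $\tilde F$ is reached only if $\Omega\oplus L_2$ is admissible and the lifts of the
first $a$ basis vectors lie in $p\tilde\Omega$. This selects one lift out of $p$ for each of these vectors.
So the mean and the sum over $x$ together give $p^{-a}\gamma_\rho(W)$. Multiplying by
$p^{\alpha(k-n-1)}$, we obtain the stated exponent.
\end{proof}

The polynomial $t\mapsto\tilde Q(\tilde x+tv_0)$ has discriminant $-Q(x)$, so it has $1+\leg{-Q(x)}p$ roots
modulo $p$. Hence $\gamma_1(W)$ is the sum of $\leg{-Q(x)}p$ over the lines of $W/pW$, and
\begin{multline}\label{eq:T1}
 (\T_1^\uparrow c)(L_1,L_2)=\sum_{H\supset L_2}c(H)\\
 +\sum_{x\in L_1}\left\{p^{k-n-1}\leg{-Q(x)}pc(L)+p^{2k-n-2}c(L+\Z\tfrac xp)\right\}.
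\end{multline}
Here $H$ runs over sublattices of index $p$ in $L$, and $x$ over the lines of $L_1/pL_1$. The same
formulas hold for $\T_\beta^\downarrow$ with the two summands exchanged.

For a formal series we take Lemma~\ref{lem:fourier} as the definition of $F|\T^\uparrow_\alpha$ and
$F|\T^\downarrow_\beta$. The case $r=0$ gives the Hecke operators $\T_\alpha^{(N)}$. We define $\phi_\M|V_\alpha$ and
$\phi_\M|S_\beta$ as the $\M$-th Fourier-Jacobi coefficients of $F|\T_\alpha^\uparrow$ and of $F|\T_\beta^\downarrow$,
evaluated at $(\tau,pz)$. The first depends only on $\phi_\M$. Thus \eqref{eq:M} says
\begin{equation}\label{eq:M2}
 \T_\alpha^\uparrow c=\sum_\beta a_{\alpha,\beta}(X)\,\T_\beta^\downarrow c .
\end{equation}
For $r=1$, \cite[Proposition~4.4 and \S4.6]{H13} give
$V_\alpha=p^{-(n-\alpha)(k-n-\frac32)}\tilde V_{\alpha,n-\alpha}(p^2)$. In particular our maps are the maps
$V_p^{(1)}$, $V^{(2)}_{1,p}$, $V^{(2)}_{2,p}$ of that paper when $n\leq2$.

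\section{Proof of Theorem~\ref{thm:eis}}

\subsection{The type $(n,n)$}
We use Gelfand's argument with an anti-involution. For Hecke algebras of Jacobi groups compare
Murase~\cite{Mu}. Put $\varepsilon:=\diag(1_n,-1_n)$. Then
$\overline{g[w,\kappa]}:=\varepsilon g\varepsilon\,[w\varepsilon,-\kappa]$ defines an automorphism of $J_n$.

\begin{lemma}\label{lem:gelfand}
Let $\varphi$ be a function on $\Gamma_n^J\backslash J_n/\Gamma_n^J$ with
$\varphi(g[0,\kappa])=e(-\kappa)\varphi(g)$. Then $\varphi(\bar g^{-1})=\varphi(g)$.
\end{lemma}
\begin{proof}
The function $\varphi^*(g):=\varphi(\bar g^{-1})$ satisfies the same hypotheses. Up to the center, each
double coset contains an element
\[
 g(\mu,\nu):=[(0,\nu),0]\,d\,[(\mu,0),0],\qquad d=\diag(a_1,\dots,a_n,a_1^{-1},\dots,a_n^{-1}),
\]
with positive integers $a_i$. Suppose $\varphi(g(\mu,\nu))\neq0$, and let $e_i$ be the $i$-th unit vector. From
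\[
 g(\mu,\nu)\,[(0,e_i),0]=[(0,a_ie_i),0]\,g(\mu,\nu)\,[0,2\mu_i]
\]
we get $2\mu_i\in\Z$. Let $u_i(t)$ be the translation by $t$ of the $i$-th diagonal entry. From
\[
 g(\mu,\nu)\,u_i(2)=u_i(2a_i^2)\,[(0,2a_i\mu_ie_i),0]\,g(\mu,\nu)\,[0,2\mu_i^2]
\]
we then get $2\mu_i^2\in\Z$. Hence $\mu$ is integral.

Conjugation by $\smat0{-1}10\in\Gamma_n$ carries $\overline{g(\mu,\nu)}^{\,-1}$ to $g(\nu,\mu)$. So
$\varphi^*(g(\mu,\nu))=\varphi(g(\nu,\mu))$. It follows that both $\varphi$ and $\varphi^*$ vanish at $g(\mu,\nu)$ unless
$\mu$ and $\nu$ are integral. In that case both take the value $\varphi(d)$.
\end{proof}

\begin{prop}\label{prop:sym}
Theorem~\ref{thm:eis} holds for $n=r$.
\end{prop}
\begin{proof}
Let $\Pi\subset J_{2n}$ be the group of the elements $\pi=\smat{*}{*}0D[(0,\nu),\kappa]$. The constant function
$1$, regarded as a function of index $1$, satisfies $1|\pi=\eta(\pi):=\det(D)^{-k}e(\kappa)$. The
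Jacobi-Eisenstein series is the absolutely convergent sum
\[
 E=\sum_{x\in\Pi\backslash J_{2n}}\xi_0(x)\,1|x,
\]
where $\xi_0(\pi\gamma)=\eta(\pi)^{-1}$ for $\gamma\in\Gamma_{2n}^J$, and $\xi_0=0$ outside $\Pi\Gamma_{2n}^J$.

Let $\mathcal F$ be the space of functions $\xi$ on $J_{2n}$ with $\xi(\pi x)=\eta(\pi)^{-1}\xi(x)$ which are right
invariant under $\Gamma_n^{J\uparrow}\Gamma_n^{J\downarrow}$ and under some congruence subgroup of $\Gamma_{2n}$. Let
$g_i$ represent $\Gamma_n^J\backslash\Gamma_n^Jd_\alpha\Gamma_n^J$. Then $E|\T_\alpha^\uparrow$ is a constant multiple of
$\sum\xi(x)\,1|x$, where $\xi(x)=\sum_i\xi_0(x(g_i^\uparrow)^{-1})$ belongs to $\mathcal F$. Let $s\in\Gamma_{2n}$
exchange the two sets of variables. Since $E|\T_\alpha^\uparrow|s=E|\T_\alpha^\downarrow$, it suffices to show that
$\xi(xs)=\xi(x)$ for all $\xi\in\mathcal F$.

Choose $\delta\in\Gamma_{2n}$ which maps the Lagrangian subspace $\{(0,\nu)\}$ to
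$\mathcal L:=\{(w,w\varepsilon)\}\subset\Qq^{2n}\oplus\Qq^{2n}$. For $g\in J_n$ the element
$\delta g^\uparrow\bar g^\downarrow\delta^{-1}$ lies in the kernel of $\eta$. Indeed, for $g\in\Sp_n(\Qq)$ the element
$g^\uparrow\bar g^\downarrow$ acts on $\mathcal L$ with determinant $1$, and for $g=[w,\kappa]$ it equals
$[(w,w\varepsilon),0]$. The element $\delta s\delta^{-1}$ also lies in this kernel, because $\mathcal Ls=\mathcal L$ and
$k$ is even. Therefore $\varphi(g):=\xi(\delta g^\uparrow)$ satisfies the hypotheses of Lemma~\ref{lem:gelfand}, and
\[
 \xi(\delta g^\uparrow s)=\xi(\delta g^\downarrow)=\varphi(\bar g^{-1})=\xi(\delta g^\uparrow).
\]

The function $\xi(xs)-\xi(x)$ thus belongs to $\mathcal F$ and vanishes on
$\Pi\delta J_n^\uparrow=\Pi\delta J_n^\uparrow J_n^\downarrow$. This set consists of the $x$ which move $\{(0,\nu)\}$ to a
subspace transversal to both summands $\Qq^{2n}$. That is a non-empty Zariski open condition, and
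congruence subgroups are Zariski dense. So the function vanishes everywhere.
\end{proof}

\subsection{The Siegel operator}
The next lemma is a commutation rule of the kind proved by Krieg~\cite{Kr} and by
Hayashida~\cite[\S6]{H16}.

\begin{lemma}\label{lem:phi}
Let $L_1$ have rank $j-1$, and let $v$ be a vector with $Q(v)=0$, orthogonal to $L_1\oplus L_2$. Then
\[
 (\T_\alpha^\uparrow c)(L_1\perp\Z v,L_2)=\sum_\beta A_j(p^{k-j-\frac12})_{\alpha,\beta}\,
 (\T_\beta^\uparrow\Phi c)(L_1,L_2).
\]
\end{lemma}
\begin{proof}
We group the lattices $\hat\Omega$ on the left side by their projection $\Omega$ along $v$. Then
$c(\hat\Omega\oplus L_2)=(\Phi c)(\Omega\oplus L_2)$. Let $\Omega$ have type $(a,b)$ and middle part $W$ of rank
$m=j-1-a-b$. The lattice $\hat\Omega$ is given by $K:=\hat\Omega\cap\Qq v$ and by a homomorphism
$\Omega/pL_1\to p^{-1}\Z v/K$. This gives the following list.
\[
\begin{array}{|c|c|c|c|}\hline
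 K&\text{number of }\hat\Omega&\text{type}&\text{middle part}\\ \hline
 p^{-1}\Z v&1&(a+1,b)&W\\
 p\Z v&p^{2a+m}&(a,b+1)&W\\
 \Z v&p^a&(a,b)&W\perp\Z v\\
 \Z v&p^a(p-1)\text{ for each }W'&(a+1,b+1)&W'\\ \hline
\end{array}
\]
In the third row the homomorphism vanishes on $W$. In the fourth its kernel on $W/pW$ is a
hyperplane $W'/pW'$. We claim
\begin{align*}
 (p-1)\sum_{W'}\gamma_\rho(W')&=(p^{m-\rho}-1)\gamma_\rho(W),\\
 \gamma_\rho(W\perp\Z v)&=p^\rho\gamma_\rho(W)+(p^m-p^{\rho-2})\gamma_{\rho-2}(W).
\end{align*}
The first identity holds because a symmetric tensor of rank $\rho$ is supported on $[m-\rho]_p$
hyperplanes. For the second, border the matrix $x$ by a column $y$ and a corner entry $y_0$. If $y$ is
in the image of $x$, a change of basis $w_i\mapsto w_i+t_iv$ makes $y=0$. Then $y_0=0$ contributes as much
as $x$ does, and the terms with $y_0\neq0$ add up to zero. If $y$ is not in the image of $x$, the rank
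goes up by $2$ for every $y_0$. The sum over $y_0$ then removes all lifts of $v$ except $v$ itself, and
leaves the contribution of $x$. This proves the claim.

Now put $\rho=\alpha-a-b$, so that $m-\rho=j-1-\alpha$, and insert the list in Lemma~\ref{lem:fourier}. The terms
with $\gamma_\rho(W)$, $\gamma_{\rho-1}(W)$, $\gamma_{\rho-2}(W)$ are the terms of $\Omega$ in
$\T^\uparrow_\alpha\Phi c$, $\T^\uparrow_{\alpha-1}\Phi c$, $\T^\uparrow_{\alpha-2}\Phi c$, multiplied respectively by
\[
 1,\qquad p^{2k-j-\alpha-1}+p^{j-\alpha},\qquad(p^{j-\alpha+1}-1)(p^{2k-2j-2}+p^{2k-j-\alpha-1}).
\]
These are the entries of $A_j(p^{k-j-\frac12})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eis}}\label{ss:pf1}
First let $k>2n+2$. We apply Proposition~\ref{prop:sym} to $\CE^{(2n)}_{k-\frac12}$ at a pair whose second
member is the orthogonal sum of $L_2$ and a null lattice of rank $n-r$. Using Lemma~\ref{lem:phi} on the
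second member $n-r$ times, we obtain \eqref{eq:M2} with $Y_j=p^{k-j-\frac12}$, as required.

For the remaining weights we interpolate, as Ikeda does in~\cite{Ik}. Let $F_p(\,\cdot\,,Y)\in\Z[Y]$ be the
polynomial part of the Siegel series, with constant term $1$. It depends only on the class of the
lattice over $\Z_p$. We recall the formula for the coefficients of the Siegel-Eisenstein series
(see~\cite{Ka,Ik}). If $L$ is admissible and $Q$ has rank $i$, then for even $k>N+2$
\begin{equation}\label{eq:siegel}
 C(L)=C_0(k)\,F_p(\tilde L/\mathrm{radical},\,p^{k-i-2}),
\end{equation}
where $C_0(k)\neq0$ depends only on $k$ and $L[\frac1p]$. Moreover $C(L)\neq0$, since the local densities
involved are positive. All lattices in \eqref{eq:M2} at a given pair $(L_1,L_2)$ span the same
$\Z[\frac1p]$-module. After division by $C_0(k)$ the relation is therefore an identity of Laurent
polynomials evaluated at $p^k$. It holds for infinitely many $k$, hence for all $k>N+2$.\qed

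\section{The first relation as a recursion}\label{s:rec}

In this section $F$ is any formal series. For an admissible lattice $L$ of rank $N$, a line $x$ of
$L/pL$ and a sublattice $H$ of index $p$, we put
\begin{align*}
 u(x)&:=p^{k-N-1}\leg{-Q(x)}pc(L)+p^{2k-N-2}c(L+\Z\tfrac xp),\\
 \Theta_L(H)&:=c(H)-\sum_x\epsilon_H(x)u(x).
\end{align*}
Two admissible lattices $H$, $H'$ are \textit{$p$-neighbors} if they have index $p$ in $H+H'$ and $H+H'$ is
not admissible. We consider two conditions.
\begin{enumerate}
\item[(N)] $c(H)=c(H')$ for all $p$-neighbors $H$, $H'$.
\item[(R)] For each admissible $L$, the number $\Theta_L(H)$ does not depend on $H$.
\end{enumerate}

\begin{lemma}\label{lem:radon}
Let $L=L_1\oplus L_2$ be admissible and $r\geq1$. Then
\begin{align}
 (\T_1^{(N)}c)(L)&=\sum_H\Theta_L(H),\label{eq:TN}\\
 (\T_1^\uparrow c-\T_1^\downarrow c)(L_1,L_2)&=\sum_{H\supset L_2}\Theta_L(H)-\sum_{H\supset L_1}\Theta_L(H).
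 \label{eq:diff}
\end{align}
If \eqref{eq:diff} has the same value for all decompositions of $L$ with ranks $(n,r)$, then $\Theta_L$ is
constant.
\end{lemma}
\begin{proof}
The sum $\sum_{H\supset L_2}\epsilon_H(x)$ is $p^n-1$ if the line $x$ lies in $L_2/pL_2$, and $-1$ otherwise. So
\eqref{eq:T1} becomes
\[
 (\T_1^\uparrow c)(L_1,L_2)=\sum_{H\supset L_2}\Theta_L(H)+p^n\sum_{x\in L_2}u(x)+p^r\sum_{x\in L_1}u(x)
 -\sum_{x\in L}u(x).
\]
With $L_2=0$ this is \eqref{eq:TN}. The last three terms are symmetric in the two summands, which gives
\eqref{eq:diff}.

Every decomposition of $L/pL$ lifts to one of $L$, and two subspaces of dimension $r$ have a common
complement. Under the last hypothesis, $\sum_{H\supset E}\Theta_L(H)$ is therefore the same for all
$E\subset L/pL$ of dimension $r$. We add these sums over the $E$ contained in a fixed $H_0/pL$. The result is
\[
 (\nu_1-\nu_2)\,\Theta_L(H_0)+\nu_2\sum_H\Theta_L(H),
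\]
where $\nu_i$ is the number of $r$-dimensional subspaces of $(\Z/p\Z)^{N-i}$. It does not depend on $H_0$, and
$\nu_1>\nu_2$.
\end{proof}

\begin{prop}\label{prop:NR}
Let $r\geq1$.
\begin{enumerate}
\item The relation \eqref{eq:lin} holds if and only if {\rm(N)} and {\rm(R)} hold.
\item If $n>r$, then \eqref{eq:first} holds if and only if {\rm(N)} holds and $\Theta_L(H)=\lambda c(L)$ for all
$L$ and $H$.
\item If $F\in M^+_{k-\frac12}(\Gamma_0^{(N)}(4))$, then {\rm(N)} implies {\rm(R)}.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $L_1$ and $L_2$ are admissible but $L=L_1\oplus L_2$ is not. This means that the pairing
$L_1\times L_2\to\Qq/\Z$ given by $(\tilde x,\tilde y)$ is not zero. By \eqref{eq:T1}, $(\T_1^\uparrow c)(L_1,L_2)$ is the sum
of $c(H)$ over the admissible $H\supset L_2$ of index $p$. Such an $H$ exists if and only if the left kernel of
the pairing has index $p$, and it is then unique. The right kernel has the same index as the left
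kernel. Hence either both $\T_1^\uparrow c$ and $\T_1^\downarrow c$ vanish at $(L_1,L_2)$, or
\begin{equation}\label{eq:nb}
 (\T_1^\uparrow c-\T_1^\downarrow c)(L_1,L_2)=c(H)-c(H')
\end{equation}
with $p$-neighbors $H\supset L_2$ and $H'\supset L_1$. Every pair of $p$-neighbors arises so, since $H+H'$ has a
decomposition with $L_2\subset H$ and $L_1\subset H'$. Thus, on non-admissible $L$, each of \eqref{eq:first} and
\eqref{eq:lin} is equivalent to (N).

Let $L$ be admissible. Each of the two relations implies that \eqref{eq:diff} is independent of the
decomposition, hence that $\Theta_L$ is a constant $\theta$. If $\Theta_L=\theta$, then \eqref{eq:TN} and \eqref{eq:diff}
equal $[N]_p\theta$ and $([n]_p-[r]_p)\theta$. This proves (1) and (2).

For (3) put $G:=\tilde F|(\T_1^\uparrow-\T_1^\downarrow)$. By (N) only half-integral indices occur in $G$. So $G$ is
invariant under all integral translations, as well as under $\Gamma_n^\uparrow\Gamma_r^\downarrow$. These generate
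$\Gamma_N$. In particular $G$ is invariant under $\GL_N(\Z)$, and Lemma~\ref{lem:radon} gives (R).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We fix a positive definite space $V$ of dimension $N$ and an admissible lattice in it. Let $\mathcal C$ be the
set of the admissible lattices which span the same $\Z[\frac1p]$-module. Their matrices form the admissible
part of one $\GL_N(\Z[\frac1p])$-class. The relations at $p$ do not mix different sets $\mathcal C$.

A lattice $L_0\in\mathcal C$ is maximal in $\mathcal C$ if and only if $(\tilde L_0)_{(p)}$ is a maximal integral lattice.
All such $\Z_p$-lattices are isometric~\cite[91:2]{OM}. So we may define the \textit{depth} $j(L)$ by
$\det L=p^{2j(L)}\det L_0$. We use this also for non-admissible lattices with the same $\Z[\frac1p]$-span.

\subsection{The polynomials $P_L$}

\begin{prop}\label{prop:P}
For $L\in\mathcal C$ there is a monic polynomial $P_L$ of degree $j=j(L)$ with
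\[
 P_L\bigl(p^{k-1-\frac N2}(X+X^{-1})\bigr)=p^{j(k-1-\frac N2)}\,X^{-j}\,
 \frac{F_p(\tilde L,p^{-1-\frac N2}X)}{F_p(\tilde L_0,p^{-1-\frac N2}X)} .
\]
These polynomials satisfy {\rm(N)} and \eqref{eq:rec}. For every $X$ the function $L\mapsto P_L(\lambda)$ satisfies
the relations \eqref{eq:M2} of all types.
\end{prop}
\begin{proof}
Write the right side as $c(L)=p^{j(L)(k-1-\frac N2)}c^*(L)$, where $c^*(L)\in\C(X)$ does not depend on $k$. We
insert this in \eqref{eq:M2} at $L=L_1\oplus L_2$ and divide by $p^{k\alpha+j(L)(k-1-\frac N2)}$. In
Lemma~\ref{lem:fourier} we have $j(\Omega\oplus L_2)=j(L)+b-a$ and $2a+\rho+(b-a)=\alpha$. Also $a_{\alpha,\beta}(X)$ is
$p^{k(\alpha-\beta)}$ times a Laurent polynomial which does not depend on $k$. Hence we get an equation between
rational functions of $X$ in which $k$ does not occur.

At $X=p^{k-1-\frac N2}$ we have $c(L)=C(L)/C(L_0)$ by \eqref{eq:siegel}. So by Theorem~\ref{thm:eis} the equation
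holds at infinitely many points, and therefore identically.

The relation of type $(N,0)$ with $\alpha=1$ is $\T_1^{(N)}c=[N]_p\lambda c$. Together with \eqref{eq:first} it gives
\eqref{eq:lin}. By Proposition~\ref{prop:NR} and \eqref{eq:TN} we obtain (N) and $\Theta_L(H)=\lambda c(L)$, which is
\eqref{eq:rec} with $t=\lambda$. Since $c=1$ in depth $0$, induction on the depth shows that $c(L)$ is a monic
polynomial of degree $j(L)$ in $\lambda$.
\end{proof}

For example, let $p=2$ and $T=\smat3113$. The sublattices of index $2$ have the matrices $\smat4008$ and
$\smat322{12}$, and \eqref{eq:rec} gives the polynomials $t+2^{k-2}$ and $t$. For $k=4$ and $t=17$ the values are
$21$ and $17$. This agrees with the numbers $362880$, $7620480$ and $6168960$ of embeddings of the three
lattices $\tilde L$ in $E_8$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:pf2}

\begin{lemma}\label{lem:chain}
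Any two lattices $H,H'\in\mathcal C$ of the same depth are joined by a chain in $\mathcal C$ in which consecutive
members have index $p$ in their sum.
\end{lemma}
\begin{proof}
Let $H\neq H'$. Choose $y\in\tilde H'$ with $y\notin\tilde H$ and $py\in\tilde H$. The lattice
$\{x\in\tilde H\mid(x,y)\in\Z\}$ has index $1$ or $p$ in $\tilde H$ and contains $\tilde H\cap\tilde H'$. So it contains a
lattice $K\supset\tilde H\cap\tilde H'$ of index $p$ in $\tilde H$. The lattice $K+\Z y$ is integral, contains $v_0$, and
contains $K$ with index $p$. Its intersection with $\tilde H'$ is larger than $\tilde H\cap\tilde H'$. We take its
projection as the next member and conclude by induction.
\end{proof}

We prove part (1) of the theorem. By Propositions~\ref{prop:NR} and~\ref{prop:P}, the function
$L\mapsto\Lambda(P_L)$ satisfies \eqref{eq:lin} for every linear form $\Lambda$ on $\C[t]$.

Conversely, let $c$ satisfy (N) and (R) on $\mathcal C$. Choose one lattice in each depth. Their polynomials
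form a basis of $\C[t]$, so there is a unique $\Lambda$ such that $c'(L):=c(L)-\Lambda(P_L)$ vanishes on the chosen
lattices. Suppose that $c'$ vanishes in all depths less than $j$. Let $H$ and $H'$ have depth $j$ and index $p$
in $L=H+H'$. If $L$ is not admissible, then $c'(H)=c'(H')$ by (N). If $L$ is admissible, then all $u(x)$ formed
with $c'$ vanish, and $c'(H)=c'(H')$ by (R). By Lemma~\ref{lem:chain}, $c'$ is constant in depth $j$, hence zero.
Thus $c'=0$.

For $c(L)=\Lambda(P_L)$, the recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:t}
 \Theta_L(H)=\Lambda(tP_L),\qquad(\T_1^{(N)}c)(L)=[N]_p\,\Lambda(tP_L).
\end{equation}
So $\Theta_L(H)=\lambda c(L)$ for all $L$ if and only if $\Lambda$ vanishes on $(t-\lambda)\C[t]$. This means that $\Lambda$ is a
multiple of the evaluation at $\lambda$. With Proposition~\ref{prop:NR}\,(2) we get (a)$\Rightarrow$(c).
Proposition~\ref{prop:P} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial.\qed

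\vspace{0.2cm}
We record a consequence of \eqref{eq:t}, valid for all $N\geq2$. The cuspidal solutions of \eqref{eq:lin} are
stable under $\T_1^{(N)}$, and the eigenvectors with eigenvalue $[N]_p\lambda$ among them are the series
described in (c).

\subsection{Proof of Corollary~\ref{cor:all}}
Let $c$ be a function on the admissible matrices of the given class which satisfies the stated relations.
By Theorem~\ref{thm:main}\,(2) it is determined by its values on the maximal admissible lattices of $V$.
These values are all equal, because we can pass from one maximal lattice to another by changing one prime
at a time. So the solutions form the line spanned by the non-zero function $C$. Finally, any space of
finitely supported functions on a set is the annihilator of its annihilator. Hence the stated relations
span all relations satisfied by $C$.\qed

\section{Proof of Theorem~\ref{thm:space}}

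\subsection{Reduction to cusp forms}\label{ss:cusp}
The series $\CE^{(N)}_{k-\frac12}$ satisfies \eqref{eq:lin} by Theorem~\ref{thm:eis} for the types $(n,r)$ and $(N,0)$.

Let $N$ be odd. We call a positive integer $D$ \textit{fundamental} if $D^*:=(-1)^{k'}D$ is a fundamental
discriminant or $1$. Let $f=\sum c_f(D)e(D\tau)$ have the Hecke eigenvalues $p^{k'-\frac12}(X_p+X_p^{-1})$. We write
$\Delta(L)$ for $\Delta(B)$, where $B$ is a matrix of $\tilde L$, and $\Delta(L)=D\mathfrak f^2$ with $D$ fundamental. By
Ikeda~\cite{Ik} the coefficient of $I(f)$ at $L$ is
\begin{equation}\label{eq:ikeda}
 c_f(D)\,\mathfrak f^{\,k'-\frac12}\prod_pX_p^{-\operatorname{ord}_p\mathfrak f}F_p(\tilde L,p^{-1-\frac N2}X_p).
\end{equation}
Since $k'-\frac12=k-1-\frac N2$, Proposition~\ref{prop:P} shows that $I(f)$ has the form (c) of
Theorem~\ref{thm:main}, with $\lambda$ the eigenvalue of $f$ at $p$. Thus $I(f)$ satisfies \eqref{eq:lin}, and the last
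assertion of Theorem~\ref{thm:space} follows from the first.

Now let $k>N+2$, and let $F$ be a modular solution of \eqref{eq:lin}. After subtracting a multiple of
$\CE^{(N)}_{k-\frac12}$ we may assume $c(0)=0$. We show that $F$ is a cusp form. Let $L=L'\perp\Z v$ with $Q(v)=0$.
Then $u(v)=p^{2k-N-2}c(L)$, and $u(x+tv)=u(x)$ for the lines $x$ of $L'/pL'$. Hence
\begin{align*}
 \Theta_L(L'\perp p\Z v)&=(1+p^{2k-N-2})\,c(L),\\
 \Theta_L(H'\perp\Z v)&=\Theta_{L'}(H')-(p-1)p^{2k-N-2}c(L),
\end{align*}
where $\Theta_{L'}$ is formed with $\Phi c$. So (R) gives $\Theta_{L'}(H')=(1+p^{2k-N-1})(\Phi c)(L')$. By iteration and
\eqref{eq:TN}, $\Phi^{N-j}F$ is an eigenform of $\T_1^{(j)}$ with eigenvalue $[j]_p(1+p^{2k-j-2})$ for
$1\leq j\leq N-1$.

If $F$ is not a cusp form, one of these forms is a non-zero cusp form. Its coefficients are
$O(\det T^{\frac k2-\frac14})$. Inserting the best such bound in \eqref{eq:T1}, we get
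\[
 1+p^{2k-j-2}\leq p^{k-\frac12}+p^{k-j-1}+p^{k-j-\frac32}<3p^k .
\]
This contradicts $k\geq j+4$. It remains to show that a cusp form which satisfies \eqref{eq:lin} lies in
$\mathcal I_k^{(N)}$.

\subsection{From one prime to all odd primes}

\begin{prop}\label{prop:all}
Let $N\geq3$. A cusp form $F$ which satisfies \eqref{eq:lin} at $p$ satisfies it at every odd prime $q$.
\end{prop}
\begin{proof}
Let $q\neq p$, and form $G:=\tilde F|(\T_1^\uparrow-\T_1^\downarrow)$ with the operators at $q$. It is invariant under
$\Gamma_N^J(q^2)$. By Proposition~\ref{prop:NR} it suffices to prove (N) at $q$. If (N) fails, $G$ has a non-zero
coefficient at an index $B$ which is not half-integral at $q$. Let $B_I$ be the principal submatrix with
indices in $I$. We change $B$ by Lemma~\ref{lem:exch} of the appendix, in three steps. Each step keeps the
coefficient non-zero and preserves what has been arranged at other primes.
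\begin{enumerate}
\item We make $B_{\{0,1,2,3\}}$ regular at $2$ and at $p$, by changing the rows $1$, $2$, $3$ in turn.
\item At the finitely many primes $\ell\nmid2pq$ where $B_{\{0,1\}}$ is now not regular, we make
$B_{\{0,2,3\}}$ regular by changing the rows $2$ and $3$. This does not change $B_{\{0,1\}}$.
\item At the finitely many further primes $\ell\nmid2pq$ where $B_{\{0,1,2\}}$ is now not regular, we make
$B_{\{0,1,3\}}$ regular by changing the row $3$. This does not change $B_{\{0,1,2\}}$.
\end{enumerate}
By \eqref{eq:nb} we obtain $q$-neighbors $H,H'\subset V$ with $c(H)\neq c(H')$.

For each odd $\ell\neq q$ the lattice $H_{(\ell)}$ contains a unimodular plane. For $\ell\in\{2,p\}$, the orthogonal
complement of $v_0$ in the quaternary lattice of step (1) is a regular ternary lattice. By Hensel's lemma it
contains a hyperbolic plane, which splits off from $\tilde H_{(\ell)}$. In particular $V_{(p)}$ is isotropic.

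At $q$ write $H=K+\Z x$ and $H'=K+\Z y$ with $K=H\cap H'$. Then $(x,y)\in q^{-1}\Z_q^\times$. The planes
$\Z_qx+\Z_qqy$ and $\Z_qqx+\Z_qy$ are unimodular of the same determinant. Their orthogonal complements in
$H_{(q)}$ and in $H'_{(q)}$ coincide, since both lie in $K_{(q)}$. So $H_{(q)}\cong H'_{(q)}$.

Consequently $H[\frac1p]$ and $H'[\frac1p]$ are in the same genus over $\Z[\frac1p]$, and all local groups of spinor
norms contain the units~\cite[92:5]{OM}. This genus is a single spinor genus~\cite[102:9]{OM}. Since
$N\geq3$ and $V_{(p)}$ is isotropic, it is a single class~\cite[104:5]{OM}. Moreover $H_{(p)}=H'_{(p)}$, so that
$P_H=P_{H'}$ at $p$. Theorem~\ref{thm:main}\,(1) gives $c(H)=c(H')$, a contradiction.
\end{proof}

\subsection{Elliptic modular forms attached to a solution}\label{ss:hS}
Let $N\geq2$, and let $\mathfrak M$ be the space of cusp forms which satisfy \eqref{eq:lin} at all odd primes. We
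shall show $\mathfrak M=\mathcal I_k^{(N)}$. The Hecke operators $\T_1^{(N)}$ at odd primes commute and are
self-adjoint. They preserve $\mathfrak M$, by \eqref{eq:t} and because operators at different primes commute.
So let $F\in\mathfrak M$ be a common eigenform, with eigenvalues $[N]_p\lambda_p$. From here to the end of
\S\ref{ss:odd}, $p$ is a variable odd prime. By \S\ref{ss:pf2},
\begin{equation}\label{eq:prod}
 c(L)=b(V,L_{(2)})\prod_{p\neq2}P_{L,p}(\lambda_p)
\end{equation}
for admissible $L\subset V$. Since $\mathrm O(V)$ is dense in $\mathrm O(V_{(2)})$, the number $b(V,L_{(2)})$ depends only
on the isometry classes of $V$ and of $L_{(2)}$.

We call a positive definite admissible lattice $S$ of rank $N-1$ \textit{good} if $d:=\Delta(S)$ is odd and
square-free. Then $S$ is maximal, and $\tilde S^\vee/\tilde S$ is cyclic, of order $d$ for even $N$ and $2d$ for odd $N$.
An admissible positive definite lattice $L=S\oplus\Z v$ is given by the component $\mu\in\tilde S^\vee/\tilde S$ of $\tilde v$ and
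by the value $\xi>0$ of $\tilde Q$ on the orthogonal component. The only condition is $\tilde Q(\mu)+\xi\in\Z$. We have
$D:=\Delta(L)=d'\xi$, where $d':=d$ for even $N$ and $d':=4d$ for odd $N$.

The number $D$ determines each primary component of $\mu$ up to sign. Hence it determines $V$ and all $L_{(p)}$,
$p=2$ included, and by \eqref{eq:prod} we may write $c(L)=c_S(D)$. The number of $\mu$ which belong to $D$ is
\[
 \nu(D)=\prod_{\ell|d}\left(1+\varepsilon_\ell\leg D\ell\right)
\]
with signs $\varepsilon_\ell$ depending on $S$, except that for odd $N$ it is zero unless $D^*\equiv0,1\bmod4$. We put
\[
 h_S(F):=\sum_{D>0}\nu(D)\,c_S(D)\,e(D\tau).
\]

\begin{lemma}\label{lem:hS}
Let $S$ be good, $h=h_S(F)$ and $p\nmid2d$.
\begin{enumerate}
\item If $N$ is odd, then $h\in S^+_{k'+\frac12}(\Gamma_0(4d))$ and $h|T(p^2)=\lambda_ph$.
\item If $N$ is even, put $w:=k-\frac N2$ and $\chi:=\leg{(-1)^{N/2}d}{\cdot}$. Then $h\in S_w(\Gamma_0(d),\chi)$ and
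$h|T(p)^2=(\lambda_p+2\chi(p)p^{w-1})h$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Fourier-Jacobi coefficient of $\tilde F$ of index $\tilde S$ is a Jacobi cusp form of degree one. In its theta
decomposition $\sum h_\mu\theta_\mu$, the vector $(h_\mu)$ is a cusp form of weight $k-\frac N2$ for the dual Weil
representation, and $h(\tau)=\sum_\mu h_\mu(d'\tau)$. The component $h_0$ belongs to $\Gamma_0(d')$, with the character of
the theta series of $\tilde S$. This character is $\chi$ for even $N$ and $\leg{4d}{\cdot}$ for odd $N$. By the inversion
formula, $h$ is a multiple of the image of $h_0$ under the Fricke involution of level $d'$. This gives the stated
spaces.

Let $g(K)$ be the sum of $\leg{-Q(x)}p$ over the lines of $K/pK$. Suppose that $K_{(p)}$ is unimodular of rank $i$.
Then $g(K)=0$ for even $i$, and $g(K)=p^{\frac{i-1}2}\leg{(-1)^{(i+1)/2}\det K}p$ for odd $i$. We apply
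$\Theta_L(H)=\lambda_pc(L)$ to $L=S\oplus\Z v$ and $H=S\oplus p\Z v$. The lattice $L$ has an admissible overlattice
$L+\Z\frac xp$ only if $p^2|D$. It is then unique, and $x\notin H$. Therefore
\[
 c_S(p^2D)+p^{k-N-1}\bigl(g(L)-p\,g(S)\bigr)c_S(D)+p^{2k-N-2}c_S(D/p^2)=\lambda_pc_S(D).
\]
Note that $\nu(p^2D)=\nu(D)$. For odd $N$ the middle coefficient is $\leg{D^*}pp^{k'-1}$, and the left side is the
formula for $T(p^2)$. For even $N$ we have $g(S)=\chi(p)p^{\frac N2-1}$, and $g(L)$ is $0$ if $p\nmid D$ and $p\,g(S)$ if
$p|D$. So the middle coefficient is $-\chi(p)p^{w-1}$ if $p\nmid D$, and $0$ if $p|D$. This is the formula for
$T(p)^2-2\chi(p)p^{w-1}$.
\end{proof}

We need a local observation. Let $\ell$ be odd, and let $U$ be a non-degenerate hyperplane of $V_{(\ell)}$.
\begin{itemize}
\item[($*$)] If $\det U$ has odd order, or if $V_{(\ell)}$ contains a unimodular lattice of rank $N$, then the maximal
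integral lattices of $U$ have determinant of order at most $1$.
\end{itemize}
Indeed, this order is always at most $2$, which settles the first case. In the second case we may assume that
$\det U$ has even order, so that $U=v^\perp$ with $Q(v)$ a unit. The unimodular lattice represents $Q(v)$, and by
Witt's theorem $U$ contains a unimodular lattice.

\begin{lemma}\label{lem:good}
Let $F\neq0$, and let $\Sigma$ be a finite set of primes. There is a good lattice $S$ with $h_S(F)\neq0$ such that
$d>1$ and $d$ is prime to $\Sigma$.
\end{lemma}
\begin{proof}
We may assume $2\in\Sigma$. By repeated use of Lemma~\ref{lem:exch} there is a lattice $L=S_0\oplus\Z v\subset V$ with
$c(L)\neq0$ and $\Delta(S_0)$ prime to $\Sigma$. Let $\Sigma'$ consist of the primes $\ell\notin\Sigma$ for which $V_{(\ell)}$ has no
unimodular lattice, and of one prime $\ell\notin\Sigma$ for which $V_{(\ell)}$ is isotropic. For $\ell\in\Sigma'$ the space
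$V_{(\ell)}$ has a hyperplane with determinant of odd order. This is clear if it represents numbers of both even
and odd order. Otherwise it is an anisotropic plane all of whose non-zero values have odd order, and any line
will do.

By weak approximation we choose a hyperplane $U\subset V$ with $\det U$ of odd order at $\Sigma'$, and so close to
$S_0\otimes\Qq$ at $\Sigma$ that $\Delta(L\cap U)$ is prime to $\Sigma$. Let $S\subset U$ agree with $L\cap U$ at $2$ and be maximal at all
odd primes. By ($*$) it is good, and $d$ is as required. Let $L'\supset S$ agree with $L$ at $2$ and be maximal at all
odd primes. Then $L'\cap U=S$, and $c(L')\neq0$ by \eqref{eq:prod}.
\end{proof}

\subsection{Even degree}\label{ss:even}
Let $N$ be even and suppose $F\neq0$. By Lemma~\ref{lem:good} there are five good lattices with $h_S(F)\neq0$ and
with distinct characters $\chi_1,\dots,\chi_5$. In particular $w\geq1$. By Lemma~\ref{lem:hS} there is, for each $i$, a
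newform of weight $w$ and character $\chi_i$ whose eigenvalues satisfy $a_p^2=\lambda_p+2\chi_i(p)p^{w-1}$ for almost all
$p$. Put $\mu_p:=p^{1-w}\lambda_p$. Since $\overline{a_p}=\chi_i(p)a_p$, we have
\[
 p^{1-w}|a_p|^2=2+\chi_i(p)\mu_p .
\]
By the bound of Deligne and Deligne-Serre, $\mu_p\in[-2,2]$. By Rankin's theorem the left side has mean value $1$
over the primes, in the sense of Dirichlet density. So $\chi_i(p)\mu_p$ has mean value $-1$. The upper mean value of
$(\mu_p+\sum_i\chi_i(p))^2$ is then at most $4-10+5<0$, which is absurd. Hence $\mathfrak M=0$.

\subsection{Odd degree}\label{ss:odd}
Let $N$ be odd and $F\neq0$. There are no cusp forms of weight at most $\frac12$ on $\Gamma_0(4d)$ for odd square-free $d$
\cite{SS}. So $k'\geq1$ by Lemmas~\ref{lem:hS} and~\ref{lem:good}. We use two known results.
\begin{itemize}
\item[(K)] (Kohnen~\cite{Ko82}.) For odd square-free $d$, the space $S^+_{k'+\frac12}(\Gamma_0(4d))$ is the direct sum of
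the spaces $S^{+,\mathrm{new}}_{k'+\frac12}(\Gamma_0(4d_1))|U(d_2^2)$ with $d_1d_2|d$. The new space of level $4d_1$ is
isomorphic to $S^{\mathrm{new}}_{2k'}(\Gamma_0(d_1))$ as a Hecke module.
\item[(W)] (\cite{KZ} combined with \cite[Theorem~B]{FH}.) If $f\in S^+_{k'+\frac12}(\Gamma_0(4))$ is a Hecke eigenform,
there is a fundamental $D$ with $c_f(D)\neq0$ and with prescribed signs $\leg{D^*}\ell=\pm1$ at finitely many primes
$\ell$.
\end{itemize}

Take two good lattices with $h_S(F)\neq0$ and with coprime values of $d$. By (K) and strong multiplicity one, almost
all $\lambda_p$ are the eigenvalues of a newform of level $1$. Let $f\in S^+_{k'+\frac12}(\Gamma_0(4))$ be the corresponding
eigenform. For every good $S$ the form $h_S(F)$ then lies in the span of the $f|U(d_2^2)$ with $d_2|d$. Since we can
have $h_S(F)\neq0$ with $d$ prime to any given $p$, the number $\lambda_p$ is the eigenvalue of $f$ for every odd $p$. So
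$F$ and $I:=I(f)$ are eigenforms in $\mathfrak M$ with the same eigenvalues.

\vspace{0.2cm}
\textit{Step 1. For each good $S$ there is a unique number $a(S)$ with $h_S(F)=a(S)h_S(I)$.}
For fundamental $D$ the $D$-th coefficient of $f|U(d_2^2)$ is
\[
 c_f(D)\prod_{\ell|d_2}\left(\lambda_\ell-\leg{D^*}\ell\ell^{k'-1}\right).
\]
These products, for $d_2|d$, form a basis of the space of functions of the signs $\leg{D^*}\ell$, $\ell|d$. The number
$\nu(D)$ vanishes for all systems of signs but one. By (W), the combinations of the $f|U(d_2^2)$ whose coefficients
vanish whenever $\nu(D)=0$ thus form a space of dimension at most one. It contains $h_S(F)$ and $h_S(I)$. By
\eqref{eq:ikeda} the coefficient of $h_S(I)$ at a fundamental $D$ is $\nu(D)c_f(D)$. So $h_S(I)\neq0$ by (W).

\vspace{0.2cm}
\textit{Step 2. The number $a(S)$ does not depend on $S$.}
Let $S$ and $S'$ be good. By (W) there are admissible lattices $L=S\oplus\Z v\subset V$ and $L'=S'\oplus\Z v'\subset V'$ such that
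$D=\Delta(L)$ and $D'=\Delta(L')$ are fundamental and coprime, $D^*\equiv D'^*\equiv1\bmod8$, and $c_f(D)c_f(D')\neq0$. Then
\[
 a(S)=c(L)/c_f(D),\qquad a(S')=c(L')/c_f(D').
\]
The lattices $\tilde L_{(2)}$ and $\tilde L'_{(2)}$ are sums of $\frac{N+1}2\geq2$ hyperbolic planes. The orthogonal group of such a
lattice is transitive on the vectors with $\tilde Q=1$. Hence all maximal admissible lattices of $V$ and of $V'$ are
isometric over $\Z_2$. By \eqref{eq:prod}, $c$ takes the value $c(L)$ on those of $V$, and $c(L')$ on those of $V'$. It is
therefore enough to find a good lattice $S''$ which embeds in both $V$ and $V'$. For $S''$ is then primitive in a
maximal admissible lattice of either space, and $a(S)=a(S'')=a(S')$.

The space $V\perp(-V')$ is hyperbolic over $\R$ and over $\Qq_2$. At an odd prime it has Witt index at least $N-1$,
because $DD'$ is square-free. By the Hasse-Minkowski theorem it is Witt equivalent to a binary space, which is
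isotropic over $\R$ and $\Qq_2$. Write $V=(S\otimes\Qq)\perp\langle a_0\rangle$. By weak approximation the binary space is
$\langle a,-a'\rangle$ with $a>0$ and $a\in a_0\Qq_2^{\times2}$. Then
\[
 V\perp\langle-a\rangle\cong V'\perp\langle-a'\rangle .
\]
This space is indefinite. It is isotropic at every prime $\ell$, since one of $V_{(\ell)}$ and $V'_{(\ell)}$ is isotropic. So
it is the sum of a hyperbolic plane and a space $U$, and $V\cong U\perp\langle a\rangle$, $V'\cong U\perp\langle a'\rangle$. We have
$U_{(2)}\cong S\otimes\Qq_2$, and at each odd prime one of $L$ and $L'$ is unimodular. By ($*$), a maximal admissible lattice
$S''$ of $U$ is good.

\vspace{0.2cm}
Let $a$ now denote the common value of the $a(S)$. Then $h_S(F-aI)=0$ for all good $S$, and $F=aI$ by
Lemma~\ref{lem:good}. Hence $\mathfrak M=\mathcal I_k^{(N)}$. With Proposition~\ref{prop:all} and \S\ref{ss:even}, this
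proves Theorem~\ref{thm:space} for $N\geq3$.

\subsection{Degree two}
Let $N=2$, and suppose that a non-zero cusp form satisfies \eqref{eq:lin} at a prime $p$. By \S\ref{ss:pf2} there is then
a non-zero cusp form of the shape (c) of Theorem~\ref{thm:main}, for some $X$. By Proposition~\ref{prop:P} for the type
$(2,0)$, it is an eigenform of $\T_1^{(2)}$ and $\T_2^{(2)}$ with the eigenvalues
\[
 \eta=p^{k-\frac32}(y_1+y_2),\qquad\omega=p^{2k-4}y_1y_2+p^{2k-6}(p^2-1),
\]
where $y_j=Y_j+Y_j^{-1}$ and $Y_1=pY_2$. The Euler polynomial which belongs to these eigenvalues (see \cite[\S2]{Is}) is
\begin{multline*}
 1-\eta t+\bigl(p\omega+p^{2k-5}(1+p^2)\bigr)t^2-\eta p^{2k-3}t^3+p^{4k-6}t^4\\
 =\prod_{j=1}^2(1-p^{k-\frac32}Y_jt)(1-p^{k-\frac32}Y_j^{-1}t).
\end{multline*}

By Ishimoto~\cite[Theorems~1.2 and~1.3]{Is}, the cusp forms in the plus-space of degree two have a basis of Hecke
eigenforms of two kinds. For the first kind the $L$-function is $L(s-1,f_1)L(s,f_2)$, with elliptic eigenforms of level
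$1$ and weights $2k-4$ and $2k-2$. For the second kind it is the spinor $L$-function of a cuspidal eigenform of weight
$\det^3\otimes\Sym^{2k-6}$ for $\Gamma_2$. The latter is not a CAP form, as $k>3$. By the theorems of Deligne and of
Weissauer~\cite{We}, in both cases the inverse roots of every Euler polynomial have absolute value $p^{k-\frac32}$. This
contradicts $Y_1=pY_2$, and Theorem~\ref{thm:space} is proved.\qed

\section{Appendix}

\subsection{A non-vanishing lemma}
The passage to a lowest Taylor coefficient and to theta components in the following proof is a familiar device;
compare B\"ocherer-Das~\cite{BD}.

\begin{lemma}\label{lem:exch}
Let $G=\sum a(B)e(BZ)$ be holomorphic on $\HH_{N+1}$ and invariant of weight $k$ under $\Gamma_N^J(\m)$, where $B$ runs over
positive definite rational matrices with $B_{00}=1$. Let $\ell\nmid\m$ be a prime, $0\in I\subset\{0,\dots,N\}$ and $i\notin I$.
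Suppose that $a(B)\neq0$ and that $B_I$ is regular at $\ell$. Then there is a matrix $B'\in B+\m\Sym^*_{N+1}$ with
$a(B')\neq0$ which agrees with $B$ outside the $i$-th row and column, and for which $B'_{I\cup\{i\}}$ is regular at $\ell$.
\end{lemma}

The matrix $B_{\{0\}}=(1)$ is regular at every prime. Also $\m$ may be replaced by any multiple prime to $\ell$. So the
lemma can be applied repeatedly without losing regularity obtained at finitely many other primes.

\begin{proof}
The subseries of $G$ over $B+\m\Sym^*_{N+1}$ is a linear combination of translates of $G$ by matrices with denominator
$\m$. So it is invariant under $\Gamma_N^J(\m^3)$. In it we keep the terms which agree with $B$ outside the $i$-th row and
column. They define a non-zero function $\psi(\tau,z)$ of $\tau=Z_{ii}$ and $z\in\C^N$. It transforms as a Jacobi form of degree
one and of level prime to $\ell$, with the complementary block of $B$ as its index.

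Let $K$ be the lattice with matrix $B_I$. Write $z=z'+z''$, with $z'\in K\otimes\C$ and $z''$ orthogonal to $K$. A non-zero
Taylor coefficient $\psi_0(\tau,z')$ of lowest degree in $z''$ transforms as a Jacobi form of index $K$ and of the same level.
Its Fourier coefficient at an index $B^*$ is a linear combination of the $a(B')$ with $B'_{I\cup\{i\}}=B^*$. Suppose that no
$B^*$ which occurs in $\psi_0$ is regular at $\ell$.

We replace $K$ by a multiple prime to $\ell$, so that $K$ is integral and $\psi_0$ has a theta decomposition
$\sum h_\mu\theta_\mu$ with $\mu\in K^\vee/K$. The vector $(h_\mu)$ transforms by the dual Weil representation, with some weight $w$,
under a congruence subgroup of level prime to $\ell$. The index $B^*$ gives a term $e(\xi\tau)$ with $\xi>0$, and
$\Delta(B^*)$ is $\Delta(B_I)\xi$ or $4\Delta(B_I)\xi$, according as $|I|$ is even or odd.

Suppose that $\ell$ is odd or that $|I|$ is even. Then $K$ has level prime to $\ell$. So there is an $\m'$ prime to $\ell$ such that
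$|h_\mu(\tau)|(\operatorname{Im}\tau)^{w/2}$ is invariant under $\Gamma(\m')\subset\SL_2(\Z)$ and all $\xi$ lie in $\frac1{\m'}\Z$. By assumption
all $\xi$ are divisible by $\ell$, so the function is also invariant under $\tau\mapsto\tau+\m'/\ell$. The group generated by $\Gamma(\m')$
and this translation is unbounded in $\SL_2(\Qq_\ell)$. Hence it contains $\Gamma(\m')$ with infinite index and is not discrete in
$\SL_2(\R)$. Being Zariski dense, it is dense. The function is therefore constant. It tends to $0$ at $i\infty$, so all $h_\mu$
vanish.

Suppose that $\ell=2$ and that $|I|$ is odd. Then $K^\vee/K$ is the sum of $\Z/2\Z$ and a group of odd order. Write
$\mu=(\mu_2,\mu')$ accordingly. The number $4\xi$ is a $2$-adic unit if and only if $\mu_2=1$. So $h_{(1,\mu')}=0$ for all $\mu'$. Apply an
element of $\SL_2(\Z)$ which is congruent to $\smat0{-1}10$ modulo $4$, and to $1$ modulo a sufficiently divisible odd number.
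It acts on each pair $(h_{(0,\mu')},h_{(1,\mu')})$ by a non-zero multiple of $\smat111{-1}$. Again all $h_\mu$ vanish.

In both cases $\psi_0=0$, a contradiction.
\end{proof}

\begin{thebibliography}{FPRS 13}
\bibitem[Ar 98]{Ar} T.~Arakawa: K\"ocher-Maass Dirichlet series corresponding to Jacobi forms and Cohen
Eisenstein series, {\it Comment.\ Math.\ Univ.\ St.\ Paul.}\ {\bf 47} (1998), 93--122.
\bibitem[Bo 83]{Bo} S.~B\"ocherer: \"Uber die Fourier-Jacobi-Entwicklung Siegelscher Eisensteinreihen,
{\it Math.\ Z.}\ {\bf 183} (1983), 21--46.
\bibitem[B-D 22]{BD} S.~B\"ocherer and S.~Das: On fundamental Fourier coefficients of Siegel modular forms,
{\it J.\ Inst.\ Math.\ Jussieu} {\bf 21} (2022), 2001--2041.
\bibitem[B-H 07]{BH} K.~Bringmann and B.~Heim: Hecke duality relations of Jacobi forms, arXiv:0711.2532.
\bibitem[C-Y 20]{CY} S.~Cho and T.~Yamauchi: A reformulation of the Siegel series and intersection numbers,
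{\it Math.\ Ann.}\ {\bf 377} (2020), 1757--1826.
\bibitem[E-Z 85]{EZ} M.~Eichler and D.~Zagier: The Theory of Jacobi Forms, Progress in Math.\ {\bf 55},
Birkh\"auser (1985).
\bibitem[FPRS 13]{FPRS} D.~Farmer, A.~Pitale, N.~Ryan and R.~Schmidt: Characterizations of the
Saito-Kurokawa lifting: a survey, arXiv:1306.0068.
\bibitem[F-H 95]{FH} S.~Friedberg and J.~Hoffstein: Nonvanishing theorems for automorphic $L$-functions on
$\GL(2)$, {\it Ann.\ of Math.}\ {\bf 142} (1995), 385--423.
\bibitem[H 13]{H13} S.~Hayashida: Maass relations for generalized Cohen-Eisenstein series of degree two and
of degree three, arXiv:1305.1074.
\bibitem[H 16]{H16} S.~Hayashida: Lifting from two elliptic modular forms to Siegel modular forms of
half-integral weight of even degree, {\it Doc.\ Math.}\ {\bf 21} (2016), 125--196. (Numbering as in
arXiv:1412.6590.)
\bibitem[He 10]{He} B.~Heim: On the Spezialschar of Maass, {\it Int.\ J.\ Math.\ Math.\ Sci.}\ (2010).
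\bibitem[Ib 92]{Ib} T.~Ibukiyama: On Jacobi forms and Siegel modular forms of half integral weights,
{\it Comment.\ Math.\ Univ.\ St.\ Paul.}\ {\bf 41} (1992), 109--124.
\bibitem[Ik 01]{Ik} T.~Ikeda: On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$,
{\it Ann.\ of Math.}\ {\bf 154} (2001), 641--681.
\bibitem[I-Y 15]{IY} T.~Ikeda and S.~Yamana: On the lifting of Hilbert cusp forms to Hilbert-Siegel cusp
forms, arXiv:1512.08878.
\bibitem[Is 20]{Is} H.~Ishimoto: Proofs of Ibukiyama's conjectures on Siegel modular forms of half-integral
weight and of degree 2, arXiv:2010.08736.
\bibitem[Ka 99]{Ka} H.~Katsurada: An explicit formula for Siegel series, {\it Amer.\ J.\ Math.}\ {\bf 121}
(1999), 415--452.
\bibitem[Ko 82]{Ko82} W.~Kohnen: Newforms of half-integral weight, {\it J.\ Reine Angew.\ Math.}\ {\bf 333}
(1982), 32--72.
\bibitem[Ko 02]{Ko02} W.~Kohnen: Lifting modular forms of half-integral weight to Siegel modular forms of
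even genus, {\it Math.\ Ann.}\ {\bf 322} (2002), 787--809.
\bibitem[K-K 05]{KK} W.~Kohnen and H.~Kojima: A Maass space in higher genus, {\it Compos.\ Math.}\ {\bf 141}
(2005), 313--323.
\bibitem[K-Z 81]{KZ} W.~Kohnen and D.~Zagier: Values of $L$-series of modular forms at the center of the
critical strip, {\it Invent.\ Math.}\ {\bf 64} (1981), 175--198.
\bibitem[Kr 86]{Kr} A.~Krieg: Das Vertauschungsgesetz zwischen Hecke-Operatoren und dem Siegelschen
$\phi$-Operator, {\it Arch.\ Math.}\ {\bf 46} (1986), 323--329.
\bibitem[Mu 89]{Mu} A.~Murase: $L$-functions attached to Jacobi forms of degree $n$, Part I,
{\it J.\ Reine Angew.\ Math.}\ {\bf 401} (1989), 122--156.
\bibitem[OM 63]{OM} O.~T.~O'Meara: Introduction to Quadratic Forms, Springer (1963).
\bibitem[S-S 77]{SS} J.-P.~Serre and H.~M.~Stark: Modular forms of weight $1/2$, Lecture Notes in Math.\
{\bf 627}, Springer (1977), 27--67.
\bibitem[Ta 86]{Ta} Y.~Tanigawa: Modular descent of Siegel modular forms of half integral weight and an
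analogy of the Maass relation, {\it Nagoya Math.\ J.}\ {\bf 102} (1986), 51--77.
\bibitem[We 09]{We} R.~Weissauer: Endoscopy for $\mathrm{GSp}(4)$ and the Cohomology of Siegel Modular
Threefolds, Lecture Notes in Math.\ {\bf 1968}, Springer (2009).
\bibitem[Yn 10]{Yn} S.~Yamana: Maass relations in higher genus, {\it Math.\ Z.}\ {\bf 265} (2010), 263--276.
\bibitem[Ya 86]{Ya} T.~Yamazaki: Jacobi forms and a Maass relation for Eisenstein series,
{\it J.\ Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.}\ {\bf 33} (1986), 295--310.
\bibitem[Zh 84]{Zh} V.~G.~Zhuravlev: Euler expansions of theta transforms of Siegel modular forms of
half-integral weight and their analytic properties, {\it Mat.\ Sbornik} {\bf 123 (165)} (1984), 174--194.
\end{thebibliography}
\end{document}
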